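\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,bbm,enumitem,a4wide,parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbbm 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\begin{document}
\title{Every $\psi$-mixing sequence is interlaced $\rho$-mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary sequence of random variables we bound the interlaced maximal correlation coefficients by an absolute multiple of the $\psi$-mixing coefficients. Hence $\psi$-mixing implies $\rho^*$-mixing, which answers a question of Bradley. No stationarity, Markov property or mixing rate is assumed. We also show that interlaced events, however rare, satisfy the upper bound given by independence up to an arbitrarily small loss in the exponent, and an example shows that some loss is necessary. Finally, we answer a second question of Bradley by proving that every $\phi$-mixing Markov chain is $\rho^*$-mixing.
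\end{abstract}
\maketitle

\section{Introduction and statement of main results}
Let $(X_k)$ be a one- or two-sided sequence of real random variables on a probability space $(\Omega,\A,\mu)$, for instance the successive values of an observable on a dynamical system. The classical mixing conditions compare the past with a future that begins $n$ steps later. Among the strongest of them is \emph{$\bm\psi$-mixing}, which goes back to Blum, Hanson and Koopmans \cite{BHK} and to Philipp \cite{Ph}. It requires that
\[
 |\mu(A\cap B)-\mu(A)\mu(B)|\le\bm\psi(n)\,\mu(A)\mu(B)
\]
for past events $A$ and future events $B$, with $\bm\psi(n)\to0$. A condition of a different kind is \emph{interlaced $\bm\rho$-mixing}, or \emph{$\bm\rho^*$-mixing}, which appears in the work of Stein \cite{St}. Here one takes any two index sets $S$ and $T$ at distance at least $n$, which may alternate arbitrarily often. The correlation between a function of $(X_k)_{k\in S}$ and a function of $(X_k)_{k\in T}$ has to be at most $\bm\rho^*(n)$, with $\bm\rho^*(n)\to0$.

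The second condition is useful because much of the theory of independent variables extends to it without any rate. For example, Bradley proved a central limit theorem under finite second moments, see \cite{B92}, and Utev and Peligrad proved Rosenthal's maximal inequality, see \cite{UP}. Under conditions on past and future alone, such inequalities are usually derived from a summability assumption on the coefficients, as in \cite{U}. The $\bm\psi$-mixing coefficients, however, can decay arbitrarily slowly, see Kesten and O'Brien \cite{KO}.

It is therefore natural to ask which of the classical conditions imply $\bm\rho^*$-mixing. For Markov chains, Bradley showed in \cite{B97} that the lower half of the $\bm\psi$-mixing inequality suffices, and in \cite{B01} that $\bm\rho$-mixing does not. In \cite{B97} he conjectured that $\bm\phi$-mixing is sufficient. His survey poses this problem for general sequences and for Markov chains, see \cite[Questions 2 and 5]{B05}. In \cite[Section 1]{B14} he points out that the implication is unknown even under $\bm\psi$-mixing. The difficulty lies in the number of alternations between $S$ and $T$. If there are $N$ of them, repeated halving gives a bound of order $\bm\psi(n)\log N$, and $N$ is arbitrary.

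In this paper we prove that $\bm\rho^*(n)\le C\bm\psi(n)$ for every sequence, with an absolute constant $C$ (Theorem \ref{thm: main}). This settles the problem for $\bm\psi$-mixing. The proof also gives a much stronger bound for rare events (Theorem \ref{thm: rare}), and a small part of it settles the problem for $\bm\phi$-mixing Markov chains (Theorem \ref{thm: markov}).

The proof has two ingredients. The first has a parallel in the work of Kesseb\"ohmer and Schindler \cite{KS} on trimmed Birkhoff sums. To pass from convergence in probability to convergence in mean they use one fixed $\bm\psi$-mixing coefficient, and not the decay of the coefficients. The upper bound splits an event at a gap, the lower bound reassembles the pieces, and large values are treated one dyadic level at a time. Like them we use a single coefficient, and we split and reassemble each time a conditional probability has grown by a fixed factor. This upgrades a bound on correlations to a bound on rare events (Lemma \ref{lem: up}).

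The second ingredient is that one small $\bm\psi$-mixing coefficient forces the dependence at dyadic scales to be summable on average (Lemma \ref{lem: sum}). Otherwise one could collect dependence from all scales at a single gap and violate the $\bm\psi$-mixing inequality there. The weights used for this are modelled on the Riesz products in Sidon's theorem, see \cite[Chapter VI]{Z}, and on multiplicative cascades, see \cite{KP}. The bound on rare events then turns this summability into a better bound on correlations (Lemma \ref{lem: down}), and an induction closes. In this last step we expand functions of $(X_k)_{k\in S}$ and $(X_k)_{k\in T}$ along their own filtrations, as Peyre does in \cite{Pe}. His tensorization theorem needs uniform bounds on conditional correlations that decay with the distance, and these are not available here.

\subsection{Basic setting}
We write $\E$ for the integral with respect to $\mu$ and $\|\cdot\|_p$ for the norm of $\mathcal L^p(\mu)$. For an index set $Z$ let $X_Z\coloneqq(X_k)_{k\in Z}$ and $\A(Z)\coloneqq\sigma(X_Z)$, which is trivial if $Z$ is empty. We write $Z<Z'$ if every element of $Z$ is smaller than every element of $Z'$. The mixing coefficients are those of \cite{B05}.

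\begin{Def}[Mixing coefficients]
For $\sigma$-fields $\mathcal B,\mathcal C\subset\A$ let
\[
 \bm\psi(\mathcal B,\mathcal C)\coloneqq\sup\left|\frac{\mu(B\cap C)}{\mu(B)\mu(C)}-1\right|,\qquad
 \bm\phi(\mathcal B,\mathcal C)\coloneqq\sup|\mu(C\mid B)-\mu(C)|,
\]
where $B\in\mathcal B$ and $C\in\mathcal C$ have positive measure. Let $\bm\rho(\mathcal B,\mathcal C)$ be the supremum of $|\E fg|$ over centered $f\in\mathcal L^2(\mathcal B)$ and $g\in\mathcal L^2(\mathcal C)$ of norm at most one. We set
\[
 \bm\psi(n)\coloneqq\sup_k\bm\psi\big(\A((-\infty,k]),\A([k+n,\infty))\big),
\]
define $\bm\phi(n)$ and $\bm\rho(n)$ in the same way, and put
\[
 \bm\rho^*(n)\coloneqq\sup\left\{\bm\rho(\A(S),\A(T))\colon\operatorname{dist}(S,T)\ge n\right\}.
\]
The sequence is called $\bm\psi$-, $\bm\phi$-, $\bm\rho$- or \emph{$\bm\rho^*$-mixing} if the respective coefficients tend to zero.
\end{Def}

Most of the work will be done in the following finite setting.

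\begin{Def}[Property $\mathfrak P(\delta)$]
A finite sequence $X_1,\dots,X_N$ has Property $\mathfrak P(\delta)$ if each $X_k$ takes finitely many values, all with positive probability, and
\begin{equation}\label{eq: P}
 e^{-\delta}\mu(B)\mu(C)\le\mu(B\cap C)\le e^{\delta}\mu(B)\mu(C)
\end{equation}
whenever $B\in\A(Z)$, $C\in\A(Z')$ and $Z<Z'$.
\end{Def}

This property passes to subsequences. It also implies that every combination of values of $X_1,\dots,X_N$ has positive probability.

\subsection{Main results}
\begin{thm}\label{thm: main}
There is an absolute constant $C$ such that for every sequence of random variables and every $n\in\N$
\[
 \bm\rho^*(n)\le C\,\bm\psi(n).
\]
In particular, every $\bm\psi$-mixing sequence is $\bm\rho^*$-mixing.
\end{thm}

\begin{Rem}
All results on $\bm\rho^*$-mixing sequences thus hold for $\bm\psi$-mixing sequences, whatever their rate. For instance, by \cite{UP} (see also \cite[Theorem 10]{MPU}), if the $X_k$ are centered, $q\ge2$ and $\bm\rho^*(n)\le1/2$, then for all $m\in\N$
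\[
 \E\max_{l\le m}\Big|\sum_{k=1}^lX_k\Big|^q\le D\bigg(\sum_{k=1}^m\E|X_k|^q+\Big(\sum_{k=1}^m\E X_k^2\Big)^{q/2}\bigg),
\]
with $D$ depending only on $q$ and $n$. By Theorem \ref{thm: main} this holds as soon as the single coefficient $\bm\psi(n)$ is at most $1/(2C)$.
\end{Rem}

For events $A\in\A(S)$ and $B\in\A(T)$ of the same very small probability $p$, a bound on correlations gives only $\mu(A\cap B)=O(p)$. The next theorem gives almost $p^2$. For the general relation between such bounds, hypercontractivity and maximal correlation see Ahlswede and G\'acs \cite{AG}.

\begin{thm}\label{thm: rare}
For every $\gamma\in(0,1)$ there is $\epsilon>0$ with the following property. If a sequence satisfies $\bm\psi(n)\le\epsilon$ and if $\operatorname{dist}(S,T)\ge n$, then
\[
 \mu(A\cap B)\le\big(\mu(A)\mu(B)\big)^{\gamma}\qquad\text{for all }A\in\A(S),\ B\in\A(T).
\]
\end{thm}

\begin{Ex}
Let $(X_k)$ be the stationary symmetric Markov chain on $\{-1,1\}$ with $\E X_1X_2=\lambda\in(0,1)$. Then $\bm\rho^*(n)\ge\lambda^n=\bm\psi(n)$, so the linear order in Theorem \ref{thm: main} is optimal. Now let $S=\{n,3n,\dots,(2m-1)n\}$ and $T=\{2n,4n,\dots,2mn\}$. Let $A$ and $B$ be the events that $X_k=1$ throughout $S$ and throughout $T$, respectively. Then
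\[
 \frac{\mu(A\cap B)}{\mu(A)\mu(B)}=\frac{(1+\lambda^n)^{2m-1}}{(1+\lambda^{2n})^{2m-2}}\to\infty\qquad\text{as }m\to\infty.
\]
Hence Theorem \ref{thm: rare} fails for $\gamma=1$, even if a constant factor is allowed.
\end{Ex}

For Markov chains a weaker hypothesis is enough. The following theorem answers \cite[Question 5]{B05}. It extends the implication proved in \cite{B97}, since lower $\bm\psi$-mixing implies $\bm\phi$-mixing.

\begin{thm}\label{thm: markov}
Every Markov chain, stationary or not, satisfies $\bm\rho^*(n)\le6\sqrt{\bm\phi(n)}$ for all $n\in\N$. In particular, every $\bm\phi$-mixing Markov chain is $\bm\rho^*$-mixing.
\end{thm}

\begin{Rem}
The proof of Theorem \ref{thm: main} uses both inequalities in \eqref{eq: P}. We make no claim about non-Markovian sequences which satisfy only one of them, or which are only $\bm\phi$-mixing.
\end{Rem}

\section{Proofs of main theorems}
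Section \ref{sec: main} contains the proof of Theorem \ref{thm: main} and is by far the longest. Theorems \ref{thm: rare} and \ref{thm: markov} are proved in Sections \ref{sec: rare} and \ref{sec: markov}. From now on $C$ denotes an absolute constant whose value may change from line to line.

\subsection{Proof of Theorem \ref{thm: main}}\label{sec: main}
In all lemmas of this section $X_1,\dots,X_N$ has Property $\mathfrak P(\delta)$ with $\delta\le1/100$, and $S,T$ is a partition of $\{1,\dots,N\}$. We abbreviate $\bm\rho(S,T)\coloneqq\bm\rho(\A(S),\A(T))$. The theorem rests on two lemmas which go in opposite directions.

\begin{lemma}\label{lem: up}
For every $\gamma\in(0,1)$ there are $r>0$ and $K\ge1$, depending only on $\gamma$, such that $\bm\rho(S,T)\le r$ implies
\begin{equation}\label{eq: rare}
 \mu(A\cap B)\le K^2\big(\mu(A)\mu(B)\big)^\gamma\qquad\text{for all }A\in\A(S),\ B\in\A(T).
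\end{equation}
\end{lemma}

\begin{lemma}\label{lem: down}
There are absolute constants $\delta_1\in(0,1/100]$ and $C_1$ such that the following holds. If $\delta\le\delta_1$ and \eqref{eq: rare} holds with $\gamma=3/4$ and some $K\ge1$, then $\bm\rho(S,T)\le C_1K^2\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $r$ and $K$ from Lemma \ref{lem: up} for $\gamma=3/4$. Set $C_2\coloneqq C_1K^2$ and $\delta_0\coloneqq\min\{\delta_1,r/(2C_2+2)\}$. We show by induction on $N$ that
\begin{equation}\label{eq: finite}
 \text{Property }\mathfrak P(\delta)\text{ with }\delta\le\delta_0\text{ implies }\bm\rho(S,T)\le C_2\delta.
\end{equation}
The case $N=1$ is trivial. For the inductive step we may assume $1\in S$. Let $f=f(X_S)$ and $g=g(X_T)$ be centered with norm at most one. Let $\bar f$ be obtained from $f$ by integrating its first argument against the law of $X_1$. By \eqref{eq: P} we have $\|\bar f\|_2\le2$ and
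\[
 |\E fg-\E\bar fg|\le(e^\delta-1)\E|fg|\le2\delta.
\]
The induction hypothesis for $X_2,\dots,X_N$ gives $|\E\bar fg|\le2C_2\delta$. Hence $\bm\rho(S,T)\le r$, and the two lemmas improve this to \eqref{eq: finite}.

Now consider an arbitrary sequence with $\bm\psi(n)\le\delta_0/2$, and sets $S,T$ at distance at least $n$. By approximation in $\mathcal L^2$ we may assume that $S$ and $T$ are finite and replace each variable by a finite-valued function of it. Split $S\cup T$, in increasing order, into maximal runs contained in $S$ or in $T$, and regard each run as one variable. Successive runs are at distance at least $n$, so the new sequence has Property $\mathfrak P(2\bm\psi(n))$. Thus $\bm\rho^*(n)\le2C_2\bm\psi(n)$. If $\bm\psi(n)>\delta_0/2$, the claim follows from $\bm\rho^*(n)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: up}]
Choose first $K\ge1$, then $K'$, and then $r>0$ such that
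\begin{equation}\label{eq: choice}
 \frac{K^{\gamma-1}}{1-\gamma}+K(K')^{1-1/\gamma}+rKK'\le\frac14.
\end{equation}
We use induction on $N$. The empty sequence is trivial, and the hypotheses are inherited by $X_{k+1},\dots,X_N$. We may assume that $a\coloneqq\mu(A)$ and $b\coloneqq\mu(B)$ are positive. We may also assume $\min\{a,b\}<1/K$, since otherwise the right-hand side of \eqref{eq: rare} is at least one.

The sequences
\[
 a_k\coloneqq a^{-1}\mu\big(A\mid\A(S\cap[1,k])\big),\qquad b_k\coloneqq b^{-1}\mu\big(B\mid\A(T\cap[1,k])\big)
\]
are non-negative martingales in their respective filtrations, with $a_0=b_0=1$. Let $\sigma$ and $\tau$ be the first times at which they exceed $K$, and let $\nu\coloneqq\min\{\sigma,\tau\}\ge1$. On $A\cap B$ we have $\nu\le N$. If finite, $\sigma$ lies in $S$ and $\tau$ lies in $T$, so that $\sigma\ne\tau$ on $\{\nu\le N\}$.

Fix values of $X_1,\dots,X_k$ for which $\nu=k$. Let $A'$ and $B'$ be the corresponding sections of $A$ and $B$, which are events determined by $X_{k+1},\dots,X_N$. By the upper bound in \eqref{eq: P} and the induction hypothesis, the conditional probability of $A\cap B$ is at most
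\[
 e^\delta\mu(A'\cap B')\le e^\delta K^2\big(\mu(A')\mu(B')\big)^\gamma.
\]
The lower bound in \eqref{eq: P} gives $\mu(A')\le e^\delta aa_k$ and $\mu(B')\le e^\delta bb_k$. Therefore
\begin{equation}\label{eq: restart}
 \mu(A\cap B)\le2K^2(ab)^\gamma\,\E\big[(a_\nu b_\nu)^\gamma\one_{\{\nu\le N\}}\big].
\end{equation}
On $\{\sigma<\tau\}$ the integrand is at most $UV$, where
\[
 U\coloneqq a_\sigma^\gamma\one_{\{\sigma\le N\}},\qquad V\coloneqq\big(\min\{K,\max\nolimits_kb_k\}\big)^\gamma.
\]
Here $U$ is $\A(S)$-measurable and $V$ is $\A(T)$-measurable. Optional stopping gives $\E U^{1/\gamma}\le1$. It follows that $\E U\le K^{\gamma-1}$ and $\E[U\one_{\{U>K'\}}]\le(K')^{1-1/\gamma}$. Further, $V\le K$, and $\mu(\max_kb_k>y)\le1/y$ yields $\E V\le1/(1-\gamma)$.

We apply $\bm\rho(S,T)\le r$ to $U\one_{\{U\le K'\}}$ and $V$, and use $V\le K$ on $\{U>K'\}$. By \eqref{eq: choice} this gives $\E UV\le1/4$. The same bound holds for the contribution of $\{\tau<\sigma\}$. So the expectation in \eqref{eq: restart} is at most $1/2$, which proves \eqref{eq: rare}.
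\end{proof}

The proof of Lemma \ref{lem: down} needs some preparation. For an index set $Z$ let $p(Z)$ be the random variable $\omega\mapsto\mu(X_Z=X_Z(\omega))$. For pairwise disjoint $Z,Z',M$ we define the conditional information
\[
 \ii(Z;Z'\mid M)\coloneqq\log\frac{p(Z\cup Z'\cup M)\,p(M)}{p(Z\cup M)\,p(Z'\cup M)}.
\]

\begin{lemma}\label{lem: info}
Let $Z,Z',M$ be pairwise disjoint with $Z<Z'$. Let $Z_1,Z_2$ be disjoint subsets of $Z$ and let $Z_1',Z_2'$ be disjoint subsets of $Z'$.
\begin{enumerate}[label=(\roman*)]
\item\label{i: bound} We have $|\ii(Z;Z'\mid\emptyset)|\le\delta$ and $|\ii(Z;Z'\mid M)|\le4\delta$.
\item\label{i: mart} We have $\E\big(e^{-\ii(Z;Z'\mid M)}\mid\A(Z_1\cup Z_1'\cup M)\big)=e^{-\ii(Z_1;Z_1'\mid M)}$.
\item\label{i: mono} We have $\|\ii(Z_1;Z_1'\mid M\cup Z_2\cup Z_2')\|_4\le C\|\ii(Z;Z'\mid M)\|_4$.
\item\label{i: av} Let $m$ be a power of two, let $V_1<\dots<V_m$ be index sets, and let $Y_l$ be $\A(V_l)$-measurable. Then, for every $v\in\mathcal L^2$,
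\[
 \Var\sum_{l}Y_l\le\sqrt m\sum_l\Var Y_l\qquad\text{and}\qquad\sum_l\Var\E(v\mid\A(V_l))\le\sqrt m\,\Var v.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the logarithms gives
\begin{align}
 \ii(Z_1;Z_1'\mid M\cup Z_2\cup Z_2')&=\ii(Z_1\cup Z_2;Z_1'\cup Z_2'\mid M)-\ii(Z_1\cup Z_2;Z_2'\mid M)\notag\\
 &\qquad-\ii(Z_2;Z_1'\cup Z_2'\mid M)+\ii(Z_2;Z_2'\mid M).\label{eq: four}
\end{align}
The first bound in \ref{i: bound} is \eqref{eq: P}. For the second, split $M$ at a point between $Z$ and $Z'$. Then \eqref{eq: four} writes $\ii(Z;Z'\mid M)$ as a signed sum of four terms of the first kind.

On $\A(Z\cup Z'\cup M)$, the function $e^{-\ii(Z;Z'\mid M)}$ is the density of the measure which keeps the laws of $X_{Z\cup M}$ and $X_{Z'\cup M}$ and makes $X_Z$ and $X_{Z'}$ conditionally independent given $X_M$. Restricting this measure proves \ref{i: mart}. Statement \ref{i: mono} follows from \eqref{eq: four}, \ref{i: bound}, \ref{i: mart} and Jensen's inequality, because
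\begin{equation}\label{eq: exp}
 \tfrac12|y-z|\le|e^y-e^z|\le2|y-z|\qquad\text{for }|y|,|z|\le\tfrac12.
\end{equation}

By \eqref{eq: P}, a function of $X_Z$ and a function of $X_{Z'}$ have correlation at most $e^\delta-1\le\sqrt2-1$. Repeated halving gives the first inequality in \ref{i: av}. For the second, apply the first to $Y_l=\E(v\mid\A(V_l))$ and use the Cauchy--Schwarz inequality in $\sum_l\Var Y_l=\Cov(v,\sum_lY_l)$.
\end{proof}

We now place the indices at arbitrary points $0<x_1<\dots<x_N<1$, which we call \emph{sites}. They will be chosen in the proof of Lemma \ref{lem: down}. Let $d>0$ be smaller than all distances between sites. A subset of $\R$ stands for the set of sites it contains. A \emph{dyadic} number is an element of $\{2^k\colon k\in\mathbb Z\}$. The letters $\ell$ and $L$ always denote dyadic numbers, and integrals without limits extend over $\R$.

For intervals $I=(a,s]$ and $J=(t,u]$ with $s\le t$ we set
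\[
 \Phi(I,J)\coloneqq\ii(I;J\mid(s,t]).
\]
By \eqref{eq: four}, $\Phi$ is additive when $I$ or $J$ is divided into subintervals. By Lemma \ref{lem: info}\ref{i: mono},
\begin{equation}\label{eq: sub}
 \|\Phi(I',J')\|_4\le C\|\Phi(I,J)\|_4\qquad\text{for intervals }I'\subset I,\ J'\subset J.
\end{equation}
By Lemma \ref{lem: info}\ref{i: mart}, $e^{-\Phi(I,J)}-1$ is a martingale as $u$ increases, and also as $a$ decreases. We apply Doob's inequality and Burkholder's inequality $\|(\sum_l\Delta_l^2)^{1/2}\|_4\le C\|\sum_l\Delta_l\|_4$ for martingale differences $\Delta_l$, see \cite{Bu}. With \eqref{eq: exp} they give
\begin{equation}\label{eq: doob}
 \Big\|\sup_{J'\subset J}|\Phi(I,J')|\Big\|_4\le C\|\Phi(I,J)\|_4,\qquad
 \frac1m\sum_{l=1}^m\|\Phi(I,J_l)\|_4\le\frac{C}{m^{1/4}}\|\Phi(I,J)\|_4,
\end{equation}
where $J'$ runs over intervals and $J_1,\dots,J_m$ is any partition of $J$ into intervals. The same holds with the roles of $I$ and $J$ exchanged.

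The dependence at position $s$ and scale $\ell$ is measured by
\[
 Y(s,\ell)\coloneqq\Phi\big((s-4\ell,s],(s+\ell,s+5\ell]\big),\qquad\chi(s,\ell)\coloneqq\|Y(s,\ell)\|_4.
\]
Like the other norms integrated below, $\chi$ is a step function of $s$. It vanishes unless $s\in[0,1]$ and $d/9<\ell<1$. Hence
\[
 \Theta\coloneqq\sum_\ell\int\chi(s,\ell)\dd s
\]
is finite. Each scale contributes at most $4\delta$. The next lemma shows that the whole sum is of this order.

\begin{lemma}\label{lem: sum}
For every choice of the sites we have $\Theta\le C\delta$.
\end{lemma}

\begin{proof}
We begin with three definitions. First, for dyadic $\eta\le1/2$ let
\[
 O_\eta(s,\ell)\coloneqq\sum_{L\ge\ell}\Big(\sup_x\big|\Phi\big((s-2L,s-L],(s,x]\big)\big|+\sup_x\big|\Phi\big((s,x],(s+L,s+2L]\big)\big|\Big),
\]
where $x$ runs over $[s,s+\eta\ell]$. Second, for $H\ge1$ let
\[
 \|Y\|_{(H)}\coloneqq\sup\{\E[v|Y|]\colon0\le v\le H,\ \E v\le1\}.
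\]
This is the mean of the largest fraction $1/H$ of the values of $|Y|$.

Third, fix $H\ge1$ and a dyadic $\eta$ with $H\eta^{1/4}\le1/8$. For an interval $V=(a,u]$ and $x\in V$ put
\[
 \Lambda(V,x)\coloneqq\Phi((a,x],(x,u]).
\]
Then $|\Lambda(V,x)|\le\delta$. For fixed $x$, $e^{-\Lambda(V,x)}$ is a martingale with respect to $\A(V)$ as $V$ increases. Let $V(s,\ell)\coloneqq(s-\ell,s+\ell]$ and $V^+(s,\ell)\coloneqq V(s,8\ell/\eta)$, and set
\[
 D_x(s,\ell)\coloneqq\exp\big(\Lambda(V(s,\ell),x)-\Lambda(V^+(s,\ell),x)\big)-1,\qquad D(s,\ell)\coloneqq D_s(s,\ell).
\]
These variables have conditional mean zero given $\A(V(s,\ell))$. We define
\[
 \Gamma(s,\ell)\coloneqq\max\big\{\E[v|D(s,\ell)|]\colon0\le v\le H,\ \E(v\mid\A(V(s,\ell)))\le1\big\},
\]
where $v$ is $\A(V^+(s,\ell))$-measurable. Note that $D(s,\ell)$ vanishes unless $s\in[0,1]$ and $\eta d/16<\ell<1$.

We will prove the following statements.
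\begin{enumerate}[label=(\Alph*)]
\item\label{A} For every dyadic $\eta\le1/2$,
\[
 \sum_\ell\int\|O_\eta(s,\ell)\|_4\dd s\le C\eta^{1/4}\Theta.
\]
\item\label{B} If $H\eta^{1/4}\le1/8$, then
\[
 \sum_\ell\int\Gamma(s,\ell)\dd s\le C\log(1/\eta)\big(\delta+H^2\eta^{1/4}\Theta\big).
\]
\item\label{C} If $H\eta^{1/4}\le1/8$, then
\[
 \sum_\ell\int\|Y(s,\ell)\|_{(H)}\dd s\le16\sum_\ell\int\Gamma(s,\ell)\dd s+2H^2\eta^{1/4}\Theta.
\]
\end{enumerate}
Statement \ref{A} is used to prove \ref{B}, and \ref{B} and \ref{C} imply the lemma as follows. On $[2^{-h},2^{1-h})$ the decreasing rearrangement of $|Y|$ is at most $\|Y\|_{(2^h)}$. Therefore
\[
 \|Y\|_4\le\sum_{h\ge1}2^{-h/4}\|Y\|_{(2^h)}.
\]
Let $h_0\in\N$ and apply \ref{B} and \ref{C} with $H=2^h$ and $\eta=2^{-16(h+h_0)}$. This gives
\[
 \Theta\le C\sum_{h\ge1}2^{-h/4}(h+h_0)\big(\delta+2^{-2h-4h_0}\Theta\big)\le Ch_0\delta+Ch_02^{-4h_0}\Theta.
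\]
For a large absolute $h_0$ the last term is at most $\Theta/2$. Since $\Theta$ is finite, the lemma follows.
\medskip

\emph{Proof of \ref{A}}:
Fix $L\ge\ell$, and let $m\coloneqq L/(2\eta\ell)$ and $s_l\coloneqq s+l\eta\ell$ for $0\le l<m$. The intervals $(s_l,s_l+\eta\ell]$ partition $(s,s+L/2]$. All the intervals $(s_l-2L,s_l-L]$ lie in $(s-2L,s-L/2]$. By \eqref{eq: sub} and both parts of \eqref{eq: doob},
\[
 \frac1m\sum_l\Big\|\sup_{x\in[s_l,s_l+\eta\ell]}\big|\Phi\big((s_l-2L,s_l-L],(s_l,x]\big)\big|\Big\|_4\le Cm^{-1/4}\chi(s-L/2,L/2).
\]
All the intervals $(s_l+L,s_l+2L]$ lie in $(s+L,s+3L]$. So the second supremum in the definition of $O_\eta$ obeys the same bound with $\chi(s+L/2,L/2)$. Integration over $s$ yields
\[
 \int\|O_\eta(s,\ell)\|_4\dd s\le C\sum_{L\ge\ell}\Big(\frac{\eta\ell}{L}\Big)^{1/4}\int\chi(s,L/2)\dd s,
\]
and summing over $\ell$ proves \ref{A}.
\medskip

\emph{Proof of \ref{B}}:
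We first record two bounds on $D$. For $a\le s\le x\le u$, additivity gives
\[
 \Lambda((a,u],x)-\Lambda((a,u],s)=\Phi((s,x],(x,u])-\Phi((a,s],(s,x]).
\]
Subtract this identity for $V(s,\ell)$ from the one for $V^+(s,\ell)$. On the right there remains
\[
 \Phi\big((s,x],(s+\ell,s+8\ell/\eta]\big)-\Phi\big((s-8\ell/\eta,s-\ell],(s,x]\big).
\]
With \eqref{eq: exp} we obtain
\begin{equation}\label{eq: Dx}
 |D_x(s,\ell)-D(s,\ell)|\le2O_\eta(s,\ell)\qquad\text{for }x\in[s,s+\eta\ell].
\end{equation}
Next, $\Lambda(V(s,2L),s)-\Lambda(V(s,L),s)$ equals
\[
 \Phi\big((s-2L,s-L],(s,s+2L]\big)+\Phi\big((s-L,s],(s+L,s+2L]\big).
\]
By \eqref{eq: sub} its $\mathcal L^4$ norm is at most $C\chi(s-L,L)+C\chi(s,L)$. Summing over $\ell\le L<8\ell/\eta$ gives
\begin{equation}\label{eq: Dsum}
 \sum_\ell\int\|D(s,\ell)\|_4\dd s\le C\log(1/\eta)\,\Theta.
\end{equation}

We now construct the weights. For each $(s,\ell)$ take $v$ attaining $\Gamma(s,\ell)$. Omitting the arguments $(s,\ell)$, put
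\[
 v^\pm\coloneqq v\one_{\{\pm D>0\}},\qquad w^\pm\coloneqq1+v^\pm-\E(v^\pm\mid\A(V)),\qquad q^\pm\coloneqq\E(v^\pm|D|\mid\A(V)).
\]
Then $w^\pm$ is $\A(V^+)$-measurable, $0\le w^\pm\le2H$, and
\begin{equation}\label{eq: w}
 \E(w^\pm\mid\A(V))=1,\qquad\pm\E(w^\pm D\mid\A(V))=q^\pm\ge0.
\end{equation}
Moreover, $\E q^++\E q^-=\Gamma$ and $\|q^\pm\|_2\le H\|D\|_4$.

Consider dyadic numbers $\ell_1<\d<\ell_k\le1$ with $\ell_{j+1}=8\eta^{-3}\ell_j$ and $2\ell_1<d$. The scales at which $\Gamma$ does not vanish are covered by $\log_2(8\eta^{-3})$ disjoint progressions of this form. Fix one of them, a sign, and a shift $y\in[0,1]$. The \emph{pieces of level $j$} are the intervals $[s,s+\eta\ell_j)$ with $s\in y+\eta\ell_j\mathbb Z$. For $x\in\R$ let $s_j=s_j(x)$ be the left endpoint of the piece of level $j$ containing $x$. Write $V_j\coloneqq V(s_j,\ell_j)$ and $V_j^+\coloneqq V^+(s_j,\ell_j)$. The radius of $V_{j-1}^+$ is $\eta^2\ell_j$, and $0\le s_{j-1}-s_j<\eta\ell_j$. Hence
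\[
 x\in V_1\subset V_1^+\subset V_2\subset V_2^+\subset\dots\subset V_k^+.
\]
Set $W_0(x)\coloneqq1$ and $W_j(x)\coloneqq W_{j-1}(x)\,w^\pm(s_j,\ell_j)$. Then $W_j(x)$ is non-negative, $\A(V_j^+)$-measurable and of mean one. The martingale property and \eqref{eq: w} give
\[
 \E\big[W_j(x)e^{-\Lambda(V_j,x)}\big]=\E\big[W_{j-1}(x)e^{-\Lambda(V_{j-1}^+,x)}\big]\qquad\text{for }j\ge2.
\]
For $j=1$ the left-hand side equals one, as $V_1$ contains at most one site. By telescoping,
\[
 \E\big[W_k(x)\big(e^{-\Lambda(V_k^+,x)}-1\big)\big]=\sum_{j=1}^k\E\big[W_j(x)e^{-\Lambda(V_j,x)}D_x(s_j,\ell_j)\big].
\]
The left-hand side has modulus at most $2\delta$, however many scales are involved. Using \eqref{eq: Dx}, \eqref{eq: w} and $1/2\le e^{-\Lambda}\le2$, we conclude that for every $x$
\begin{equation}\label{eq: key}
 \sum_{j=1}^k\E\Big[W_{j-1}(x)\Big(\tfrac12q^\pm(s_j,\ell_j)-8H\,O_\eta(s_j,\ell_j)\Big)\Big]\le2\delta.
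\end{equation}

We remove the weights by averaging over $x$. For a piece $P$ of level $j$ let $R_P\coloneqq|P|^{-1}\int_PW_{j-1}(x)\dd x$. We claim that
\begin{equation}\label{eq: R}
 \|R_P-1\|_2\le6H\eta^{1/4},\qquad\text{and hence}\qquad\|R_P\|_2\le2.
\end{equation}
For $j=1$ we have $R_P=1$. For $j\ge2$ divide $P$ into $1/\eta$ cells of length $\eta^2\ell_j$. Each cell is a union of pieces $P'$ of level $j-1$. The average of $W_{j-1}$ over $P'$ is at most $2HR_{P'}$. By induction, the average of $W_{j-1}$ over a cell therefore has $\mathcal L^2$ norm at most $4H$. It has mean one, and it depends only on the sites within distance $\eta^2\ell_j$ of the cell. So Lemma \ref{lem: info}\ref{i: av} applies with $m=1/(4\eta)$ to each of the four families obtained by taking every fourth cell. This gives $\|R_P-1\|_2\le(4\eta)^{1/4}\cdot4H$ and proves \eqref{eq: R}.

Integrate \eqref{eq: key} over $x\in[y-1,y+2)$. At every level this interval is a union of pieces, and it contains all pieces on which $q^\pm$ does not vanish. By \eqref{eq: R}, for a piece $P$ with left endpoint $s$,
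\[
 \E[R_Pq^\pm]\ge\E q^\pm-6H^2\eta^{1/4}\|D\|_4,\qquad\E[R_PO_\eta]\le2\|O_\eta\|_4,
\]
with all functions evaluated at $(s,\ell_j)$. Adding the results for the two signs, we get
\[
 \sum_{j,s}\eta\ell_j\,\Gamma(s,\ell_j)\le24\delta+C\sum_{j,s}\eta\ell_j\Big(H^2\eta^{1/4}\|D(s,\ell_j)\|_4+H\|O_\eta(s,\ell_j)\|_4\Big),
\]
where $s$ runs over $y+\eta\ell_j\mathbb Z$. Integration over $y\in[0,1]$ turns each $\sum_s\eta\ell_j$ into $\int\mathrm ds$. Summing over the progressions and applying \eqref{eq: Dsum} and \ref{A} proves \ref{B}.
\medskip

\emph{Proof of \ref{C}}:
Fix $(s,\ell)$, write $Y=Y(s,\ell)$, and let $0\le v\le H$ with $\E v\le1$. Let $x\in[s+\ell/4,s+3\ell/4]$. By additivity,
\[
 Y=\Lambda((s-4\ell,s+5\ell],x)-\Lambda((s-4\ell,s+\ell],x)-\Lambda((s,s+5\ell],x)+\Lambda((s,s+\ell],x).
\]
Each of these four intervals $V$ satisfies $V(x,\eta\ell)\subset V\subset V^+(x,\eta\ell)$. Hence
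\[
 \exp\big(\Lambda(V(x,\eta\ell),x)-\Lambda(V,x)\big)-1=\E\big(D(x,\eta\ell)\mid\A(V)\big).
\]
We subtract $\Lambda(V(x,\eta\ell),x)$ from each of the four terms and use \eqref{eq: exp} to get
\[
 |Y|\le2\sum_V\E\big(|D(x,\eta\ell)|\mid\A(V)\big).
\]
Let $E_x\coloneqq\{\E(v\mid\A(V(x,\eta\ell)))\le2\}$. The four functions $\frac12\E(v\one_{E_x}\mid\A(V))$ are admissible in the definition of $\Gamma(x,\eta\ell)$. Consequently,
\begin{equation}\label{eq: split}
 \E[v|Y|]\le16\,\Gamma(x,\eta\ell)+H\,\chi(s,\ell)\,\mu(E_x^c)^{1/2}.
\end{equation}
By Chebyshev's inequality, $\mu(E_x^c)\le\Var\E(v\mid\A(V(x,\eta\ell)))$. Divide the range of $x$ into arithmetic progressions of $m=1/(4\eta)$ points with step $2\eta\ell$. Along each of them the intervals $V(x,\eta\ell)$ are disjoint. Since $\Var v\le H$, Lemma \ref{lem: info}\ref{i: av} shows that the average of $\mu(E_x^c)$ over $x$ is at most $2H\eta^{1/2}$. Averaging \eqref{eq: split} over $x$ and taking the supremum over $v$ gives
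\[
 \|Y(s,\ell)\|_{(H)}\le16\cdot\frac2\ell\int_{s+\ell/4}^{s+3\ell/4}\Gamma(x,\eta\ell)\dd x+2H^2\eta^{1/4}\chi(s,\ell).
\]
Integrating over $s$ and summing over $\ell$ proves \ref{C}.
\end{proof}

In $\Phi$ we condition on all sites between the two intervals. We will need to condition only on those in $T$. For dyadic $m\ge2$ let
\begin{align*}
 \xi_T(s,\ell,m)&\coloneqq\big\|\ii\big((-\infty,s];\,T\cap(s+\ell,s+m\ell]\mid T\cap(s,s+\ell]\big)\big\|_4,\\
 \Xi_T(m)&\coloneqq\sum_\ell\int\xi_T(s,\ell,m)\dd s.
\end{align*}
We write $\xi$ and $\Xi$ for these quantities when $T$ is the set of all sites.

\begin{lemma}\label{lem: hidden}
There is an absolute constant $\delta_1\in(0,1/100]$ such that, for $\delta\le\delta_1$, we have $\Xi_T(m)\le Cm\delta$ for every set of sites $T$ and every dyadic $m\ge2$.
\end{lemma}

\begin{proof}
We start with $\Xi$. Divide $(s+\ell,s+m\ell]$ into $2(m-1)$ intervals $(t,t+\ell/2]$. For each of them, \eqref{eq: sub} gives
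\[
 \big\|\Phi\big((-\infty,s],(t,t+\ell/2]\big)\big\|_4\le C\big\|\Phi\big((-\infty,t-\ell],(t,t+\ell/2]\big)\big\|_4\le C\|O_{1/2}(t,\ell)\|_4.
\]
So statement \ref{A} and Lemma \ref{lem: sum} imply $\Xi(m)\le Cm\delta$.

For general $T$ consider the disjoint sets
\[
 P\coloneqq(-\infty,s],\quad Z\coloneqq(s,s+\ell/2]\setminus T,\quad M\coloneqq T\cap(s,s+\ell],\quad J\coloneqq T\cap(s+\ell,s+m\ell].
\]
Put
\[
 \iota\coloneqq\ii(P;J\mid M),\quad\iota_1\coloneqq\ii(P;Z\mid M),\quad\iota_2\coloneqq\ii(Z;J\mid M),\quad\iota_3\coloneqq\ii(P;J\mid Z\cup M).
\]
As $P<Z<J$, all four are bounded in modulus by $4\delta$. Let $\E'$ denote averaging over the values of $X_Z$ with their conditional probabilities given $X_M$, while the values of $X_P,X_M,X_J$ are kept fixed. The definitions give $\E'e^{\iota_1}=\E'e^{\iota_2}=1$ and $\E'e^{\iota_1+\iota_2+\iota_3}=e^\iota$. Therefore
\[
 e^\iota-1=\E'\big[(e^{\iota_1}-1)(e^{\iota_2}-1)\big]+\E'\big[e^{\iota_1+\iota_2}(e^{\iota_3}-1)\big].
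\]
The conditional law of $X_Z$ given $X_{P\cup M\cup J}$ has density $e^{\iota_1+\iota_2+\iota_3-\iota}\ge1/2$ with respect to the law used in $\E'$. Thus $|\iota|\le C\,\E(\delta|\iota_2|+|\iota_3|\mid\A(P\cup M\cup J))$. By Jensen's inequality and Lemma \ref{lem: info}\ref{i: mono},
\[
 \xi_T(s,\ell,m)\le C\delta\|\iota_2\|_4+C\|\iota_3\|_4\le C\delta\,\xi_T(s+\ell/2,\ell/2,2m)+C\,\xi(s,\ell/2,2m).
\]
It follows that $\Xi_T(m)\le C\delta\,\Xi_T(2m)+Cm\delta$.

The function $\xi_T(s,\ell,m)$ is at most $4\delta$, and it vanishes unless $s\in[0,1]$ and $\ell<1$. It also vanishes unless $(s,s+m\ell]$ contains a site, which happens for a set of $s$ of measure at most $Nm\ell$. Hence $z\coloneqq\sup_m\Xi_T(m)/m$ is finite. We have shown that $z\le2C\delta z+C\delta$, which proves the lemma for $\delta_1$ small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: down}]
Let $\delta_1$ be as in Lemma \ref{lem: hidden}. If $F\in\mathcal L^2(\A(S))$ and $G\in\mathcal L^2(\A(T))$ have norm one, then \eqref{eq: rare} and Markov's inequality give
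\[
 \E|FG|^{4/3}=\int_0^\infty\!\!\int_0^\infty\mu\big(|F|^{4/3}>y,\ |G|^{4/3}>z\big)\dd y\dd z\le K^2\Big(\int_0^\infty\min\{1,y^{-9/8}\}\dd y\Big)^2=81K^2.
\]
By homogeneity, for all $F\in\mathcal L^2(\A(S))$ and $G\in\mathcal L^2(\A(T))$,
\begin{equation}\label{eq: FG}
 \|FG\|_{4/3}\le27K^2\|F\|_2\|G\|_2.
\end{equation}

Let $f\in\mathcal L^2(\A(S))$ and $g\in\mathcal L^2(\A(T))$ be centered with norm one. For $k\in S$ put
\[
 \Delta_k\coloneqq\E\big(f\mid X_i,\ i\in S,\ i\le k\big)-\E\big(f\mid X_i,\ i\in S,\ i<k\big),
\]
and for $k\in T$ define $\Delta_k$ in the same way from $g$ and $T$. Then $f=\sum_{k\in S}\Delta_k$ and $g=\sum_{k\in T}\Delta_k$, and each sum is orthogonal. The numbers $\lambda_k\coloneqq(\|\Delta_k\|_2^2+1/N)/3$ are positive and add up to one. We divide $[0,1]$ into consecutive intervals of lengths $\lambda_1,\dots,\lambda_N$ and take their midpoints as the sites. Then
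\begin{equation}\label{eq: dist}
 |x_i-x_j|\ge(\lambda_i+\lambda_j)/2\qquad\text{for }i\ne j.
\end{equation}
By the symmetry between $S$ and $T$ it suffices to show that
\begin{equation}\label{eq: goal}
 \Big|\sum_{i\in S,\ j\in T,\ i<j}\E\Delta_i\Delta_j\Big|\le CK^2\delta.
\end{equation}

We group the terms by a Whitney decomposition. For $i<j$ let $\ell$ be the largest dyadic number for which the intervals $I\ni x_i$ and $J\ni x_j$ of the form $(h\ell,(h+1)\ell]$, $h\in\mathbb Z$, are neither equal nor adjacent. Then
\[
 I=(s-\ell,s],\qquad J=(t,t+\ell],\qquad s\in\ell\mathbb Z,\qquad t\in\{s+\ell,s+2\ell\}.
\]
Every pair of sites in $I\times J$ leads to the same $(I,J)$. So the sum in \eqref{eq: goal} equals $\sum_{(I,J)}\E F_IG_J$, where
\[
 F_I\coloneqq\sum_{i\in S\cap I}\Delta_i,\qquad G_J\coloneqq\sum_{j\in T\cap J}\Delta_j.
\]
Both $I$ and $J$ contain sites, so \eqref{eq: dist} gives $\lambda_k\le8\ell$ for every site in $I\cup J$. The lengths $\lambda_k$ of the sites in $I$ thus add up to at most $9\ell$, and likewise for $J$. Hence $\|F_I\|_2^2\le27\ell$ and $\|G_J\|_2^2\le27\ell$.

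Let $M\coloneqq T\cap(-\infty,t]$ and $\Psi\coloneqq\ii(S\cap(-\infty,s];\,T\cap J\mid M)$. Under the measure with density $e^{-\Psi}$, the variables $F_I$ and $G_J$ are conditionally independent given $X_M$. Since $\E(G_J\mid\A(M))=0$, we have
\[
 \E\big[F_IG_Je^{-\Psi}\big]=\E\big[\E(F_I\mid\A(M))\,\E(G_J\mid\A(M))\big]=0.
\]
H\"older's inequality and \eqref{eq: FG} now give
\[
 |\E F_IG_J|=\big|\E\big[F_IG_J(1-e^{-\Psi})\big]\big|\le2\|F_IG_J\|_{4/3}\|\Psi\|_4\le CK^2\ell\,\|\Psi\|_4.
\]
For $x\in[s,s+\ell/2]$ we have $x+\ell/2\le t$ and $t+\ell\le x+4\ell$. So Lemma \ref{lem: info}\ref{i: mono} gives $\|\Psi\|_4\le C\xi_T(x,\ell/2,8)$ for all these $x$. Consequently,
\[
 |\E F_IG_J|\le CK^2\int_s^{s+\ell/2}\xi_T(x,\ell/2,8)\dd x.
\]
Each $I$ occurs in at most two pairs. The sum over all pairs is therefore at most $CK^2\,\Xi_T(8)$, and \eqref{eq: goal} follows from Lemma \ref{lem: hidden}.
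\end{proof}

\subsection{Proof of Theorem \ref{thm: rare}}\label{sec: rare}
\begin{proof}[Proof of Theorem \ref{thm: rare}]
Take $r$ and $K$ from Lemma \ref{lem: up} for the given $\gamma$. With $\delta_0$ and $C_2$ as in \eqref{eq: finite}, put $\delta\coloneqq\min\{\delta_0,r/C_2\}$ and $\epsilon\coloneqq\delta/2$. We approximate $A$ and $B$ in measure and pass to runs as in the proof of Theorem \ref{thm: main}. It then suffices to treat a sequence with Property $\mathfrak P(\delta)$.

We use the tensor power trick. Concatenate $m$ independent copies of the sequence. A division into past and future splits at most one copy, so the long sequence again has Property $\mathfrak P(\delta)$. By \eqref{eq: finite} it satisfies the hypothesis of Lemma \ref{lem: up}. Apply this lemma to the event that $A$ occurs in every copy and the event that $B$ occurs in every copy. We get
\[
 \mu(A\cap B)^m\le K^2\big(\mu(A)\mu(B)\big)^{\gamma m}.
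\]
Taking $m$th roots and letting $m\to\infty$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm: markov}}\label{sec: markov}
\begin{proof}[Proof of Theorem \ref{thm: markov}]
We may assume that $S$ and $T$ are finite. Let $Y_1,\dots,Y_N$ be the random vectors formed by the maximal runs of $S\cup T$, this time without discretization. They form a Markov chain. By symmetry we may assume that $\A(S)$ is generated by the $Y_k$ with $k$ odd and $\A(T)$ by those with $k$ even.

Let $f\in\mathcal L^2(\A(S))$ and $g\in\mathcal L^2(\A(T))$ be centered with norm one. Expand them as in the proof of Lemma \ref{lem: down}, so that $f=\sum_{k\text{ odd}}\Delta_k$ and $g=\sum_{k\text{ even}}\Delta_k$. Here $\Delta_k$ is a function of $Y_k,Y_{k-2},\dots$ with conditional mean zero given $Y_{k-2},Y_{k-4},\dots$. By the Markov property, the law of $Y_k$ given the latter variables is also its law given all of $Y_1,\dots,Y_{k-2}$. Hence
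\begin{equation}\label{eq: tri}
 \E(\Delta_k\mid Y_1,\dots,Y_{k-2})=0,\qquad\text{and so}\qquad\E fg=\sum_{k<N}\E\Delta_k\Delta_{k+1}.
\end{equation}

Condition on $Y_1,\dots,Y_{k-1}$. Then $\Delta_k$ is a function of $Y_k$, and $\Delta_{k+1}$ is a function of $Y_{k+1}$ which is centered by \eqref{eq: tri}. Almost surely, the law of $Y_{k+1}$ given $Y_1,\dots,Y_k$ differs from its unconditional law by at most $\bm\phi(n)$ on every Borel set. The same then holds for its law given $Y_1,\dots,Y_{k-1}$. So, under the conditional measure, $\bm\phi(\sigma(Y_k),\sigma(Y_{k+1}))\le2\bm\phi(n)$ almost surely.

We apply the inequality $\bm\rho(\mathcal B,\mathcal C)\le2\bm\phi(\mathcal B,\mathcal C)^{1/2}$ of Cogburn and Ibragimov, see \cite[(1.13)]{B05}, under this measure. Together with the Cauchy--Schwarz inequality it gives
\[
 |\E\Delta_k\Delta_{k+1}|\le2\sqrt{2\bm\phi(n)}\,\|\Delta_k\|_2\|\Delta_{k+1}\|_2.
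\]
Since $\sum_k\|\Delta_k\|_2^2=2$, we conclude from \eqref{eq: tri} that $|\E fg|\le4\sqrt{2\bm\phi(n)}\le6\sqrt{\bm\phi(n)}$.
\end{proof}

\end{document}
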